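# Growth laws and a sharp ceiling for the work of an active many-body Szilárd engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on self-propelled robots indicate that giant number fluctuations make the work of a Szilárd engine grow with the particle number $N$. We derive such growth from a microscopic dynamics, that of chemotactic particles in a channel. The quasistatic work per cycle saturates below the aggregation threshold, scales as $\sqrt N$ at the threshold, is extensive above it, and grows as $N^2$ at strong coupling. All prefactors are obtained exactly. The $N^2$ law needs one bit per cycle and attains a ceiling that we prove for general overdamped active particles. We also show that giant fluctuations and a monotonic pressure do not by themselves guarantee growth.

---

Szilárd's engine turns the knowledge of which half of a box holds a molecule into work $k_BT\ln2$ [1]. For a working substance in equilibrium, the second law with feedback limits the mean work to $k_BT$ per nat measured [2].

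Adding particles helps little. If the demon counts the particles on each side, the work cannot exceed $k_BT\ln(N+1)$. For an ideal gas it tends to $k_BT/2$ [3], and it stays bounded when the insertion point is optimized [4]. An optimally prepared initial state gives a net work of about $\frac12k_BT\ln N$ [5]. Attractive bosons can exceed $k_BT\ln 2$ [6], but they obey the same logarithmic limit.

Active particles escape this limit, as Malgaretti and Stark showed for a single swimmer [7]. Chor et al. built a many-body engine from bristle robots [8]. Combining measured number histograms with a fitted ideal-gas law of energy scale $\alpha$, they inferred a work that rises with $N$ and reaches $3.88\,\alpha$ at $N=25$. They expected growth in any system with giant number fluctuations and a monotonic pressure. Later experiments examined piston engines that exploit the accumulation of robots at walls [9]. To our knowledge, the law of growth has not been derived from any particle dynamics, and its limit has not been determined.

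Here we address both questions. We first define the engine and state the results. We then calculate the wall force, the number fluctuations, the work and the efficiency, and end with a counterexample to the general expectation of Ref. [8].

The engine is a channel of length $L$ holding $N$ point particles. A thin partition is inserted at $L/2$, and the fraction $x=\frac12+\nu$ of particles on its left is measured. The partition is then moved slowly to a position $zL$ and removed. Let $F(n,\ell)$ be the steady mean force on an end wall of a chamber of length $\ell$ with $n$ particles. As in Ref. [8], the quasistatic work is

$$
W=L\max_{z}\int_{1/2}^{z}\big[F(Nx,Lz')-F(N-Nx,L-Lz')\big]\,dz' .\tag{1}
$$

For $F=\alpha n/\ell$, the work at stopping point $z$ is $\alpha N[K(x)-D(x\|z)]$. Here $D$ is the binary relative entropy and $K(x)=D(x\|\frac12)$. We will use $D(x\|z)\ge2(x-z)^2$ and $K=2\nu^2+O(\nu^4)$.

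The particles are overdamped and are reflected by the walls:

$$
\dot X_i=\mu f_i+\sqrt{2\mu\alpha}\,\chi_i(t).
$$

The $\chi_i$ are independent unit white noises, $\mu$ is the mobility, and $\alpha=k_BT$ if the noise is thermal. Each particle secretes a rapidly diffusing signal $c$ and propels itself up its gradient. In a chamber,

$$
f_i=g\,c'(X_i),\qquad -c''=\sum_j\delta(X-X_j)-\frac n\ell ,
$$

with $g>0$ and $c'=0$ at both walls. At a jump, $c'$ is the mean of its two one-sided values. This is the Keller–Segel model in the Jäger–Luckhaus limit [10]. The signal exerts no force on the walls, so insertion and removal cost no mechanical work.

The behavior is governed by the coupling $a=gNL/\alpha$. Our main result is that, as $N\to\infty$,

$$
\frac{\langle W\rangle}{\alpha}\to\frac{\tan(\sqrt a/2)}{\sqrt a}\qquad\text{for fixed }a<\pi^2,\tag{2}
$$

$$
\frac{\langle W\rangle}{\alpha\sqrt N}\to\frac4{\pi^2}\,\frac{\int q^2e^{sq^2/2-q^4/24}dq}{\int e^{sq^2/2-q^4/24}dq}\qquad\text{for }a=\pi^2\Big(1+\frac s{\sqrt N}\Big),\tag{3}
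$$

$$
\frac{\langle W\rangle}{\alpha N}\to w(a)>0\qquad\text{for fixed }a>\pi^2,\tag{4}
$$

with $w$ given in Eq. (17). At $s=0$ the limit in Eq. (3) is $8\sqrt6\,\Gamma(\frac34)/[\pi^2\Gamma(\frac14)]\approx0.671$. Moreover, for every $N$ and every $a\ge8$,

$$
\langle W\rangle=\tfrac18\,gN^2L+O(\alpha N\ln a),\tag{5}
$$

with an absolute constant in the error term. Adding weakly coupled particles to a fixed channel takes the engine through all four regimes.

The mean-field instability and profiles of this model are known [11,12], as are the large deviations of the statistic $\omega^2$ that appears below [13]. We rederive the parts we need.

*Wall force as a function of density* – We begin with a virial identity of the kind used for swim pressure [14]. It holds for arbitrary stationary forces $f_i$. A wall that exerts a force $F$ displaces particles at total rate $\mu F$. In a mirror-symmetric steady state, Itô's formula for $\sum_i(X_i-\ell/2)^2$ therefore gives

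$$
F\ell=\alpha n+\Big\langle\sum_i(X_i-\ell/2)f_i\Big\rangle .\tag{6}
$$

For the chemotactic gas, set $u_i=X_i/\ell$ and $b=gn\ell/\alpha$, and define

$$
Y(u)=\frac{\#\{i:u_i\le u\}}n-u,\qquad \omega^2=n\|Y\|^2,
$$

$$
B=\sum_i\Big[(u_i-\tfrac12)^2-\tfrac1{12}\Big]=-2n\int_0^1(u-\tfrac12)Y\,du .
$$

The norm is that of $L^2[0,1]$. Then $c'=-nY$ and $f_i=-\partial U/\partial X_i$, where

$$
U=-\frac g2\int c'^2dX=-\frac{\alpha b\,\omega^2}2 .
$$

The steady state is thus the uniform law of the $u_i$, reweighted by $e^{b\omega^2/2}$. The open channel is the case $n=N$, $b=a$.

The sum in Eq. (6) equals $-gn^2\ell\int(u-\frac12)Y\,(du+dY)$. Integrating $Y\,dY=d(Y^2/2)$ by parts gives, for every $n$,

$$
F=\frac{\alpha n}\ell+\frac{gn}2\langle\omega^2+B\rangle .\tag{7}
$$

Now let $n\to\infty$ while the coupling converges to $b$. The functional $\|Y\|^2$ is bounded and weakly continuous in the empirical measure. By Sanov's theorem and Varadhan's lemma [15], that measure lies in any given neighborhood of the minimizers of

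$$
J[\rho]=\int_0^1\rho\ln\rho\,du-\frac b2\|Y\|^2,\qquad Y'=\rho-1,
$$

except with probability exponentially small in $n$. A minimizer $\rho=e^\phi$ obeys $\phi'=-bY$, so

$$
\phi''=-b(e^\phi-1),\qquad\phi'(0)=\phi'(1)=0 .
$$

This is an oscillator in the potential $e^\phi-1-\phi$. Two points of equal potential at separation $2r$ have $e^\phi=re^{\pm r}/\sinh r$. Their potential is

$$
v(r)=r\coth r-1+\ln\frac{\sinh r}r=\sum_{j\ge1}\Big[\frac{2r^2}{r^2+\pi^2j^2}+\ln\Big(1+\frac{r^2}{\pi^2j^2}\Big)\Big].
$$

Passing between turning points at separation $2R$ takes an interval $\tau(R)/\sqrt b$ of $u$, where

$$
\tau(R)=\sqrt2\int_0^R\frac{dr}{\sqrt{v(R)-v(r)}} .
$$

Each term of $v$ is strictly concave in $r^2$, so $v'(r)/r$ decreases. Hence $[v(R)-v(\theta R)]/R^2$ decreases with $R$ for $0\le\theta<1$, and $\tau$ strictly increases. The expansion $v=r^2/2-r^4/36+\dots$ gives $\tau^2=\pi^2(1+R^2/12+\dots)$, and $v\le2r$ gives $\tau\to\infty$.

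A nonuniform solution with $p$ monotone pieces requires $p\,\tau(R)=\sqrt b$. None exists for $b\le\pi^2$, so the minimizer is then uniform. For $b>\pi^2$, the perturbation $\cos\pi u$ lowers $J$ below its uniform value. A solution with $p\ge2$ is beaten by $\rho(u/p)$, which has the same entropy and $p^2$ times its $\|Y\|^2$. The minimizers are therefore one decreasing profile and its mirror image.

Since $\rho'=-bY\rho$, integration by parts turns the limit of Eq. (6) into $F\ell/\alpha n\to[\rho(0)+\rho(1)]/2$. The equation of state is

$$
\frac{F\ell}{\alpha n}\to Z(b)=\begin{cases}1,&b\le\pi^2,\\ R\coth R\ \text{ with }\ \tau(R)^2=b,&b>\pi^2 .\end{cases}\tag{8}
$$

*Fluctuations of the particle number* – For $a>\pi^2$, the measured fraction concentrates at $x_*$ and $1-x_*$. Here $x_*\in(\frac12,1)$ is the mass of the decreasing profile in the left half. The standard deviation of the count is then proportional to $N$.

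At and below threshold we need finer estimates. We linearize the slowest mode, as in the Ellis–Newman analysis of mean-field critical points [16]. Put

$$
\lambda=\frac b{\pi^2},\qquad e_k(u)=\sqrt2\cos k\pi u,\qquad \xi_k=\frac1{\sqrt n}\sum_ie_k(u_i).
$$

Parseval's identity gives $b\omega^2=\lambda(\xi_1^2+Q)$, with $Q=\sum_{k\ge2}\xi_k^2/k^2$. Write $e^{\lambda\xi_1^2/2}$ as the average of $e^{\sqrt n h\xi_1}$ over a centered Gaussian $h$ of variance $\lambda/n$. The field $h$ then has weight

$$
\Pi(h)=e^{-nh^2/2\lambda}\,I_0(\sqrt2h)^n\;\mathbb E_h\,e^{\lambda Q/2}.\tag{9}
$$

Here $I_k$ are modified Bessel functions. Under $\mathbb E_h$ the particles are independent, with density proportional to $e^{he_1}$.

Given the particles, $h$ is Gaussian with mean $\lambda\xi_1/\sqrt n$ and variance $\lambda/n$. When the limiting $\lambda$ is at most one, the uniform profile is the only minimizer. Values $|h|>h_0$ are then exponentially improbable for any fixed $h_0>0$, and we discard them.

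For small $h$, the means $m_k=\mathbb E_h\xi_k=\sqrt{2n}\,I_k(\sqrt2h)/I_0(\sqrt2h)$ satisfy

$$
m_2^2=\frac{nh^4}8+O(nh^6),\qquad\sum_{k\ge3}m_k^2=O(nh^6).
$$

We next bound the fluctuations about these means. The density proportional to $e^{he_1+\theta e_k}$ is at most $\kappa=e^{2\sqrt2|h|}$ times its value at $h=0$. At $h=0$ the variance of $e_k$ is $\partial_\theta^2\ln I_0(\sqrt2\theta)\le1$. This inequality follows from $I_0(\zeta)=\prod_l(1+\zeta^2/j_l^2)$ and $\sum_lj_l^{-2}=\frac14$. The variance is therefore at most $\kappa$ for all $\theta$, and

$$
\mathbb E_he^{\theta(\xi_k-m_k)}\le e^{\kappa\theta^2/2}.
$$

Averaging over a Gaussian $\theta$ gives $\mathbb E_he^{\gamma(\xi_k-m_k)^2/2}\le(1-\kappa\gamma)^{-1/2}$ whenever $\kappa\gamma<1$.

Now use $\xi_k^2\le\frac32(\xi_k-m_k)^2+3m_k^2$. Apply Jensen's inequality with weights $k^{-2}/\sigma$, where $\sigma=\pi^2/6-1$. The required value is $\gamma=3\lambda\sigma/2$, which is below $0.99$ for $\lambda\le1.02$. The means contribute $3\lambda nh^4/64+O(nh^6)$ to the exponent. For small enough $h_0$,

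$$
\mathbb E_he^{\lambda Q/2}\le Ce^{nh^4/20}\qquad(\lambda\le1.02,\ |h|\le h_0).\tag{10}
$$

Since $\ln I_0(\sqrt2h)=h^2/2-h^4/16+O(h^6)$, it follows that

$$
\Pi(h)\le C\exp\Big[\frac{nh^2}2\Big(1-\frac1\lambda\Big)-\frac{nh^4}{100}\Big].\tag{11}
$$

Under $\mathbb E_h$, the imbalance $\nu=Y(\frac12)$ has mean $\sqrt2h/\pi+O(h^2)$ and binomial fluctuations. For $\lambda\le1.01$, Hölder's inequality and Eq. (10) show that inserting $|\sqrt n\,\nu|^j$ in the expectation multiplies the bound (11) by at most $C_j(1+\sqrt n|h|)^j$.

Consider first $b<\pi^2$. Integrating Eq. (11) against the prefactor $\sqrt{n/2\pi\lambda}$ shows that $\mathbb E_0e^{b\omega^2/2}$ is bounded in $n$. The same holds at a slightly larger $b$, so the weights are uniformly integrable.

By Donsker's theorem [17], $\sqrt nY$ under $\mathbb E_0$ converges to a Brownian bridge. The reweighted bridge is a centered Gaussian process with covariance $(-\partial_u^2-b)^{-1}$ and Dirichlet boundary conditions. Evaluating this covariance at the midpoint gives

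$$
n\langle\nu^2\rangle\to\frac{\tan(\sqrt b/2)}{2\sqrt b},\qquad\langle\nu^4\rangle=O(n^{-2}).\tag{12}
$$

Also $\langle\omega^2\rangle=O(1)$. Since $B/\sqrt n$ is linear in $\sqrt nY$, whose limit is centered, $\langle B\rangle=o(\sqrt n)$. The argument applies along any convergent sequence of couplings. Hence, uniformly for $b\le b_0<\pi^2$,

$$
F-\alpha n/\ell=gn\cdot o(\sqrt n).\tag{13}
$$

Consider next $\lambda=1+s/\sqrt n$, and set $h=n^{-1/4}q$. The first two factors in Eq. (9) tend to $e^{sq^2/2-q^4/16}$. Under $\mathbb E_h$, any finite set of the $\xi_k-m_k$ converges to independent standard normals. Modes above $k_0$ contribute $O(1/k_0)$ to the mean of $Q$. Only the shift $m_2^2\to q^4/8$ survives, and Eq. (10) supplies uniform integrability. The last factor in Eq. (9) thus tends to a constant times

$$
\lim\exp\Big[\frac{m_2^2/8}{1-1/4}\Big]=e^{q^4/48}.
$$

By Eq. (11) and dominated convergence, $q$ has limiting density proportional to $e^{sq^2/2-q^4/24}$, and

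$$
\sqrt n\,\langle\nu^2\rangle\to\frac2{\pi^2}\langle q^2\rangle,\qquad\langle\nu^4\rangle=O(n^{-1}).\tag{14}
$$

The count therefore fluctuates as $N^{3/4}$ at threshold.

At strong coupling we use the identity

$$
\Delta\equiv\frac13-\frac{\omega^2}n=\frac1{2n^2}\sum_{i,j}\big[\,|u_i-u_j|+u_i(1-u_i)+u_j(1-u_j)\big].
$$

It shows that $\Delta$ vanishes only when all particles sit at one wall. If all $u_i\le\epsilon$, then $\omega^2\ge n(\frac13-\epsilon)$. Convexity of $\ln\mathbb E_0e^{b\omega^2/2}$ in $b$ gives

$$
\frac b2\langle\omega^2\rangle\ge\ln\mathbb E_0e^{b\omega^2/2}\ge n\ln\epsilon+\frac{bn}2\Big(\frac13-\epsilon\Big).
$$

Choosing $\epsilon=2/b$, we obtain, for every $n$,

$$
\langle\Delta\rangle\le\frac2b\Big(1+\ln\frac b2\Big)\qquad(b\ge2).\tag{15}
$$

The identity also gives $\frac16-\Delta\le B/n\le\frac16$. Let $y$ be the fraction of particles in the less occupied half. Each pair on opposite sides of the midpoint contributes at least $\frac12$ to the bracket, so $\Delta\ge y(1-y)/2$. With Eq. (7), for all $n$ and $b$,

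$$
gn^2\Big(\frac14-\langle\Delta\rangle\Big)\le F-\frac{\alpha n}\ell\le\frac{gn^2}4,\qquad y\le4\Delta .\tag{16}
$$

*Quasistatic work and its ceiling* – We first bound the work for arbitrary forces, including self-propulsion, alignment and pair interactions. Assume only that each chamber has a mirror-symmetric steady state with $\sum_i\langle|f_i|\rangle\le N\bar f$.

Equation (6) bounds the force from the expanding side by $\alpha N/\ell+N\bar f/2$. The opposing force is nonnegative. Integrating from $L/2$ to $L$ gives the ceiling

$$
W\le\alpha N\ln2+\tfrac14N\bar fL .\tag{$*$}
$$

In the chemotactic gas, the $i$th particle from the left feels $f_i=gn[u_{(i)}-(i-\frac12)/n]$. The sum $\sum_i|f_i|$ is convex in the ordered positions, so it is largest with all particles at the walls. Hence $\sum_i|f_i|\le gn^2/2$, and we may take $\bar f=gN/2$. This proves the upper bound in Eq. (5).

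For the lower bound, move the partition toward the minority side until it is $L/a$ from the wall. The majority chamber has $b\ge a/4$ throughout. By Eqs. (15) and (16), the mean work is at least

$$
gN^2L\Big(\frac12-\frac1a\Big)\Big[\frac{1-2\langle y\rangle}4-O\Big(\frac{\ln a}a\Big)\Big]-\alpha N\langle y\rangle\ln\frac a2 .
$$

Since $\langle y\rangle=O(\ln a/a)$ and $gN^2L=\alpha Na$, Eq. (5) follows.

The chemotactic gas therefore attains $(*)$ asymptotically as $a\to\infty$, and the coefficient $\frac14$ cannot be lowered. Szilárd's original engine shows that $\ln2$ cannot be lowered either.

To prove Eqs. (2) and (3), note that $|\nu|>\frac16$ is exponentially improbable, while $0\le W\le C\alpha N$. For $|\nu|\le\frac16$, both chambers have $n\ge N/3$ and $b\le2a/3$, which stays below $\pi^2$ for every partition position. By Eq. (13), the net force differs from the ideal one by at most $\varepsilon\alpha\sqrt N/L$, with $\varepsilon\to0$.

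Choose $z=x$ in Eq. (1) for a lower bound, and use $D(x\|z)\ge2(x-z)^2$ for an upper bound. The result is

$$
\big|W/\alpha-NK(x)\big|\le\varepsilon\sqrt N\,|\nu|+\varepsilon^2/8 .
$$

Averaging with Eq. (12) gives Eq. (2). Averaging with Eq. (14) gives Eq. (3).

For fixed $a>\pi^2$, Eq. (16) bounds the nonideal part of the force by $C\alpha N/L$. Dominated convergence then lets us insert Eq. (8) into Eq. (1), uniformly in $z$. This gives Eq. (4), with

$$
w(a)=\max_z\int_{1/2}^z\Big[\frac{x_*}{z'}Z(ax_*z')-\frac{1-x_*}{1-z'}Z\big(a(1-x_*)(1-z')\big)\Big]dz' .\tag{17}
$$

The function $Z$ is nondecreasing and at least one. Taking $z=x_*$ shows that $w\ge K(x_*)>0$, with $w=K(x_*)$ whenever $ax_*\le\pi^2$. Near threshold, $\rho\simeq1+R\cos\pi u$ and $x_*-\frac12\simeq R/\pi$, so

$$
w\simeq\frac{24\,(a-\pi^2)}{\pi^4}.
$$

The range $\pi^2<a\le\pi^2/x_*$ realizes the picture proposed in Ref. [8]. The open channel has giant fluctuations, yet each chamber behaves as an ideal gas. The reason is that the partition also divides the signal, which brings each chamber below threshold.

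*Work per bit and efficiency* – The protocol that achieves Eq. (5) uses only the sign of $\nu$. The same bit achieves Eq. (4), because $x$ concentrates at two mirror values. The work per bit thus grows as $N$ or $N^2$. For comparison, Ref. [8] reports at most about $1.2\,\alpha$ per nat.

The energy comes from propulsion. Following the coarse-grained accounting of Ref. [18], we set $\eta=\langle W\rangle/W_{\rm in}$ with $W_{\rm in}=\langle\oint\sum_if_i\circ dX_i\rangle$.

Since $\langle U\rangle$ is periodic, $W_{\rm in}$ is the sum of the mean jumps of $U$ at insertion and removal and of $\int\langle\partial_\ell U\rangle d\ell$ for both chambers. Direct differentiation gives $\partial_\ell U=\frac{gn}2\sum_i(u_i^2-\frac13)$, whose mean is $\frac{gn}2\langle B\rangle$.

A partition at $z$ changes $c'$ from $-NY$ to $-N(Y-\Lambda)$. Here $\Lambda$ is the tent function that vanishes at both ends and equals $Y(z)$ at $z$. Insertion therefore raises $U$ by

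$$
\tfrac12\alpha aN\big(\|Y\|^2-\|Y-\Lambda\|^2\big),
$$

and removal lowers it by the corresponding amount.

Just above threshold, the stroke and the removal at $z=x$ contribute only $o(N)$. With $Y\simeq\nu\sin\pi u$, insertion contributes $\alpha N\nu^2(4-\pi^2/6)$, while $W\simeq2\alpha N\nu^2$. Taking $N\to\infty$ and then $a\downarrow\pi^2$ gives

$$
\eta\to\frac{12}{24-\pi^2}\approx0.85 .
$$

As $a\to\infty$, Eq. (15) forces $Y\to1-u$ or its mirror image. Insertion then contributes $gN^2L/12$. The stroke has $\langle B\rangle/n\to\frac16$ and contributes $gN^2L/24$. Removal is negligible, because the height of $\Lambda$ tends to zero. The total is $gN^2L/8$, so the one-bit protocol has $\eta\to1$.

*Giant fluctuations without gain* – Suppose the pressure depends only on density, with slope between $\alpha_-$ and $\alpha_+$. Compare Eq. (1) with the ideal gas and use $2\nu^2\le K\le4\nu^2\ln2$. This gives

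$$
2\alpha_-N\langle\nu^2\rangle\le\langle W\rangle\le4\ln2\;\alpha_+N\langle\nu^2\rangle .
$$

The expectation of Ref. [8] therefore holds when the slope is bounded away from zero. Monotonicity alone is insufficient, because aggregation can soften the gas.

Consider an equilibrium ideal mixture of pointlike clusters, in which a cluster of $k$ particles has statistical weight $2/(kL)$ per unit length. These are Ewens weights [19]. With $\epsilon=2\ell/L-1$, the partition function of a chamber is

$$
\Xi_n(\epsilon)=\prod_{j=1}^n\Big(1+\frac\epsilon j\Big).
$$

The force $F=(2k_BT/L)\sum_{j\le n}(j+\epsilon)^{-1}$ strictly increases with $n$ and decreases with $\ell$. Since $\Xi_n(0)=1$, the count is uniform on $\{0,\dots,N\}$, and its standard deviation is proportional to $N$.

For a minority count $m\ge1$,

$$
\begin{aligned}
\frac W{k_BT}&=\max_{|\epsilon|\le1}\ln\big[\Xi_m(\epsilon)\,\Xi_{N-m}(-\epsilon)\big]\\
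&\le\max_\epsilon\Big[|\epsilon|\ln\frac{N-m}m-\epsilon^2\sum_{j\le m}j^{-2}\Big]=\frac{\ln^2[(N-m)/m]}{4\sum_{j\le m}j^{-2}} .
\end{aligned}
$$

The outcomes with $m=0$ contribute $O(\ln N/N)$ to the mean. Hence

$$
\limsup_{N\to\infty}\frac{\langle W\rangle}{k_BT}\le\frac3{2\pi^2}\int_0^1\ln^2\frac x{1-x}\,dx=\frac12 .
$$

Despite its giant fluctuations, this gas does no better at large $N$ than an ideal one.

To conclude, we have derived the dependence of a Szilárd engine's work on particle number from the equations of motion of an interacting active system. The work passes through the laws $N^0$, $N^{1/2}$, $N$ and $N^2$. The last law exceeds by an unbounded factor the value $\alpha N\ln2$, which is the most that any gas with an ideal pressure law can deliver in this cycle. It also attains the general ceiling $(*)$. The gain arises because the particles aggregate by propelling themselves rather than by binding. If $U$ were a true interaction energy, the number statistics would be the same, but the operator would pay for changing $U$ and the limit $k_BT\ln(N+1)$ would return.

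These results are analytical. The model is one-dimensional and has a long-ranged signal, and it is not a description of bristle robots. The efficiency $\eta$ omits the costs of producing the signal and of running the propulsion machinery. All work values are quasistatic. In a chamber with $b>\pi^2$, the steady force averages over transfers of the cluster between the two walls, which become rare at large $n$ [12]. The extensive regime with $ax_*\le\pi^2$ needs no such transfers, so it is the natural place to study finite-time power and to attempt an experiment with signaling microswimmers.

---

**References**

[1] L. Szilard, Z. Phys. **53**, 840 (1929).

[2] T. Sagawa and M. Ueda, Phys. Rev. Lett. **104**, 090602 (2010); J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. **11**, 131 (2015).

[3] K.-H. Kim and S. W. Kim, Phys. Rev. E **84**, 012101 (2011).

[4] J. Song, S. Still, R. Díaz Hernández Rojas, I. Pérez Castillo, and M. Marsili, Phys. Rev. E **103**, 052121 (2021).

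[5] L. Touzo, M. Marsili, N. Merhav, and É. Roldán, arXiv:2006.04544.

[6] J. Bengtsson et al., Phys. Rev. Lett. **120**, 100601 (2018).

[7] P. Malgaretti and H. Stark, Phys. Rev. Lett. **129**, 228005 (2022).

[8] O. Chor, A. Sohachi, R. Goerlich, E. Rosen, S. Rahav, and Y. Roichman, Phys. Rev. Research **5**, 043193 (2023); arXiv:2211.10961.

[9] L. Hoek, N. Ben Ari, R. Goerlich, S. Rahav, and Y. Roichman, arXiv:2609.01760; see also L. Hoek and Y. Roichman, arXiv:2610.39632.

[10] E. F. Keller and L. A. Segel, J. Theor. Biol. **26**, 399 (1970); W. Jäger and S. Luckhaus, Trans. Am. Math. Soc. **329**, 819 (1992).

[11] R. Schaaf, Trans. Am. Math. Soc. **292**, 531 (1985); J. Reine Angew. Math. **363**, 96 (1985).

[12] P.-H. Chavanis and L. Delfini, arXiv:1001.1942 and arXiv:1309.2872.

[13] A. A. Mogul'skii, Theory Probab. Appl. **22**, 166 (1977).

[14] S. C. Takatori, W. Yan, and J. F. Brady, Phys. Rev. Lett. **113**, 028103 (2014); A. P. Solon et al., Nat. Phys. **11**, 673 (2015).

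[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorems 4.3.1 and 6.2.10.

[16] R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).

[17] P. Billingsley, *Convergence of Probability Measures*, 2nd ed. (Wiley, 1999).

[18] P. Pietzonka, É. Fodor, C. Lohrmann, M. E. Cates, and U. Seifert, Phys. Rev. X **9**, 041032 (2019).

[19] W. J. Ewens, Theor. Popul. Biol. **3**, 87 (1972).
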